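\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[A Kato--Rosenblum theorem for random operators]{A Kato--Rosenblum Theorem for Random Operators\\ Beyond the Trace Class}
\author{Claude}
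\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a centered Gaussian compact self-adjoint operator. We prove that
the scattering class of $B+X$ is almost surely deterministic for each fixed
self-adjoint $B$ if and only if the diagonal of $X$ in each fixed orthonormal
basis is almost surely summable. Equivalently, the standard deviation of the
quadratic form of $X$ is bounded by the form of a trace-class operator $Q$.
Such perturbations can lie outside every Schatten class $\Sc_p$ with $p<2$.
The wave operators for the pair $(B+X,B)$ exist and are complete, for all $B$
and all such $X$, exactly when the eigenvalues of $Q$ satisfy
$\sum_nq_n\sqrt{\log n}<\infty$. Otherwise absolutely continuous spectrum can
be destroyed. No logarithm is needed for weighted GOE and GUE arrays or for
Hilbert-space Wiener area. Under a slightly stronger condition on $Q$, the
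absolutely continuous part is preserved by perturbations with arbitrary law.
\end{abstract}
\maketitle

\section{Introduction}
For self-adjoint operators on a separable Hilbert space, write $H_1\sim H_0$
when the wave operators
\[
 W_\pm(H_1,H_0)=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_1}e^{-itH_0}\Pac(H_0)
\]
exist and are complete. The absolutely continuous parts of $H_0$ and $H_1$ are
then unitarily equivalent. Kato \cite{Kato} and Rosenblum \cite{Rosenblum}
proved that $B+X\sim B$ for every self-adjoint $B$ if $X$ is trace class.
Kuroda \cite{Kuroda}, extending the Weyl--von Neumann theorem, proved that in
every larger symmetrically normed ideal some perturbation of $B$ has only point
spectrum.

Zhao \cite{Zhao} studied a random compact operator $X$ through the ideal
generated by $X+B$, where $B$ is fixed before $X$ is sampled. The models there
are weighted log-concave arrays and their quadratic functionals, among them
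Wiener area. They are Hilbert--Schmidt but in general not trace class, so their
ideals do not settle what happens to the continuous spectrum of a self-adjoint
$B$. We keep the order of quantifiers and ask for the scattering class of $B+X$.

Say that $Q\ge0$ \emph{dominates} a random self-adjoint operator $X$ if
\begin{equation}\label{dom}
 \bigl(\E\ip{Xu}{u}^2\bigr)^{1/2}\le\ip{Qu}{u}\qquad\text{for every vector }u.
\end{equation}
Theorem~\ref{thm:dichotomy} proves that a centered Gaussian $X$ is dominated by
a trace-class operator exactly when, for an independent copy $X'$,
\begin{equation}\label{law}
 B+X\sim B+X'\qquad\text{almost surely for each fixed self-adjoint }B.
\end{equation}
It is also equivalent that $\sum_n|\ip{Xe_n}{e_n}|<\infty$ almost surely in
each fixed orthonormal basis. A deterministic operator is trace class precisely
when its diagonal is summable in every basis. The classical criterion therefore
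survives, provided that the null set may depend on the basis, and this change
takes it up to the Hilbert--Schmidt scale. For independent entries the
criterion reads $\E|X_{ij}|^2\le q_iq_j$ with $q$ summable. These are the
weights used in \cite{Zhao}.

By \eqref{law}, $B+X\sim B+C$ almost surely for a deterministic compensator
$C$, which may depend on $B$. Theorem~\ref{thm:threshold} determines when none
is needed. One has $B+X\sim B$ almost surely, for every $B$ and every Gaussian
$X$ dominated by $Q$, if and only if the eigenvalues of $Q$ satisfy
\begin{equation}\label{threshold}
 \sum_nq_n\sqrt{\log n}<\infty .
\end{equation}
When the series diverges, such an $X$ can remove all absolutely continuous
spectrum from an interval. The obstruction is a deterministic shift of energy
levels at second order. It is absent for constant variance profiles.
Theorem~\ref{thm:wigner} gives
\[
 B+Q^{1/2}GQ^{1/2}\sim B\qquad\text{almost surely}
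\]
for an infinite GOE or GUE array $G$ and every trace-class $Q$. The same holds
for Wiener area.

Finally, Theorem~\ref{thm:general} assumes nothing about the law of $X$ beyond
\eqref{dom}. If $\sum_{k>n}q_k=O((\log n)^{-1-\delta})$ for some $\delta>0$,
then $B+X$ and $B$ almost surely have unitarily equivalent absolutely continuous
parts. In this generality we do not obtain wave operators or the optimal
logarithm. The operators $B$ in our counterexamples are unbounded.

\smallskip\noindent\textbf{Related work.}
Almost sure results beyond the trace class are known for particular
backgrounds. They include random decaying potentials in one dimension
\cite{KLS,BL} and in higher dimensions \cite{Bourgain,RodSch}. Denisov
\cite{Denisov} treats deterministic Hilbert--Schmidt perturbations adapted to
the background. Those theorems use the structure of $B$ and do not follow from
ours. We know of no earlier result outside the trace class that holds for every
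$B$. For the singular spectrum under general families of perturbations see
\cite{LST}.

Comparing independent copies and then selecting a compensator is the scheme of
\cite[Section~2]{Zhao}. Our comparison inequality plays the role of Pearson's
trace-class estimate \cite{Pearson1}, and its proof uses the Maurey--Pisier
rotation \cite{Pisier}. Lemma~\ref{lem:weak} is the determinant argument of de
Branges \cite{dB}; see also \cite{Naboko}. The mean bound in
Lemma~\ref{lem:maximal} is related to Aleksandrov's $L^2$ estimate for
normalized Cauchy transforms \cite{CMR}. The counterexamples combine
Liv\v sic's open systems \cite{Livsic} with Pearson's sparse construction
\cite{Pearson2}.

In every statement the exceptional null set may depend on $B$.

\section{Domination and resolvent bounds}
The space $\Hc$ is complex and separable, inner products are linear in the first
variable, and $(u\otimes v)w=\ip wvu$. We write $s_n(T)$ for singular values,
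$\|T\|_p$ for the norm of the Schatten class $\Sc_p$, and $|S|$ for Lebesgue
measure. Constants $C,c$ are absolute, and $C_r$ depends only on $r$.

Self-adjoint operators may be unbounded. If $\mathsf E_H$ is the spectral
measure of $H$ and $\mathsf E_H(S)\Pac(H)=0$, we say that $H$ has no absolutely
continuous spectrum on $S$. Its absolutely continuous spectrum is \emph{full} if
this forces $|S|=0$. We use the following facts \cite[Section~XI.3]{RS}. The
relation $H_1\sim H_0$ holds exactly when $W_\pm(H_1,H_0)$ and $W_\pm(H_0,H_1)$
all exist. It is an equivalence relation. It holds when $H_1-H_0$, or the
difference of the resolvents, is trace class. For fixed $B$ and $\phi$ the map
$X\mapsto\Pac(B+X)\phi$ is Borel \cite[Chapter~V]{CL}, so $B+X\sim B+X'$ is a
Borel relation.

A \emph{Gaussian operator} is a centered Gaussian element of the real Banach
space of compact self-adjoint operators. It has an expansion $X=\sum_kg_kA_k$
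with independent standard real Gaussians, convergent in norm almost surely and
in $L^2$ \cite{Bog}. Its head and tail are denoted by $X_{\le N}$ and $X_{>N}$,
and $X'$ is an independent copy. Let $\partial_k$ be the derivative in the
direction $A_k$, let $\nabla=(\partial_k)_k$, and put $\Delta=\sum_k\partial_k^2$.
For a smooth Banach-valued $f$ with bounded derivatives,
\begin{equation}\label{gauss}
 \E\|f(X)-f(X')\|\le\frac\pi2\E\|Df(X)[X']\|,\qquad
 \frac d{ds}\E f(\sqrt sX)=\frac12\E\Delta f(\sqrt sX).
\end{equation}
The first formula follows by differentiating along $X\sin\theta+X'\cos\theta$
\cite{Pisier}, and the second by integration by parts.

Let $\nu(X)$ be the infimum of $\tr Q$ over all $Q$ that dominate $X$. It is
subadditive. For Gaussian $X$ the left side of \eqref{dom} equals
$\sqrt{\pi/2}\,\E|\ip{Xu}u|$, whence
\begin{equation}\label{nu-trace}
 \nu(X)\le2\E\|X\|_1 .
\end{equation}

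\begin{lemma}[Factorization and tails]\label{lem:dom}
Let $K\ge0$ be Hilbert--Schmidt and let $\eps K^2$ dominate $X$. Then
\begin{equation}\label{polar}
 \E|\ip{Xu}v|^2\le2\eps^2\|Ku\|^2\|Kv\|^2 .
\end{equation}
If $X$ is Gaussian, there are self-adjoint $Y_k$ such that
\begin{equation}\label{factor}
 A_k=KY_kK,\qquad \|Y(h)\|\le\eps|h|\quad\text{for }Y(h)=\sum_kh_kY_k,\ h\in\ell^2(\R).
\end{equation}
Any such family satisfies, with the weakly convergent sum $\Sigma(T)=\sum_kY_kTY_k$,
\begin{equation}\label{sums}
 \sum_k|\tr Y_kT|^2\le2\eps^2\|T\|_1^2,\quad
 \sum_k\|SY_kT\|_2^2\le2\eps^2\|S\|_2^2\|T\|_2^2,\quad
 \|\Sigma(T)\|\le2\eps^2\|T\|_1.
\end{equation}
If a trace-class $Q$ dominates a Gaussian $X$, a finite-rank projection $P$
commutes with $Q$, and $0<\delta<1$, then for all large $N$
\begin{equation}\label{tail}
 2\delta Q+2\delta^{-1}Q(I-P)\quad\text{dominates }X_{>N}.
\end{equation}
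In particular $\nu(X_{>N})\to0$.
\end{lemma}
\begin{proof}
By polarization, $\operatorname{Re}\ip{Xu}v$ has $L^2$ norm at most
$\frac\eps2(\|Ku\|^2+\|Kv\|^2)$. Rescale $u$ and $v$, and treat the imaginary
part in the same way. This gives \eqref{polar}.

In the Gaussian case Cauchy--Schwarz gives
$|\sum_kh_k\ip{A_ku}u|\le\eps|h|\|Ku\|^2$, which is \eqref{factor}. By duality,
the real and imaginary parts of $(\tr Y_kT)_k$ have $\ell^2$ norm at most
$\eps\|T\|_1$. This is the first bound in \eqref{sums}. Its rank-one case,
summed over matrix entries, gives the second. With Cauchy--Schwarz it gives the
third for rank-one $T$, and hence for all $T$.

For \eqref{tail} take $K=Q^{1/2}$ and $\eps=1$. For large $N$ we have
$\sum_{k>N}\|PY_kP\|_2^2\le\delta^2$. Let $h$ be a unit vector supported beyond
$N$, and put $a=\|PKu\|$, $b=\|(I-P)Ku\|$. Then
\[
 |\ip{Y(h)Ku}{Ku}|\le\delta a^2+2ab+b^2\le2\delta a^2+2\delta^{-1}b^2 .
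\]
The supremum over $h$ is the standard deviation of $\ip{X_{>N}u}u$.
\end{proof}

For a self-adjoint $H$ and a bounded $K$ with values in $\Hc$, put
\[
 z=\lambda+i\eta,\qquad R=(H-z)^{-1},\qquad M=M_H(z)=K^*RK,\qquad m=\tr M,
\]
the last when $K\in\Sc_2$. We regard these as functions of $\lambda$ for fixed
$\eta>0$. The estimates that follow are uniform in $H$ and $\eta$.

\begin{lemma}[Weak-type bounds]\label{lem:weak}
For $K\in\Sc_2$ and $s>0$,
\[
 \int\#\{n:s_n(M)>s\}\,d\lambda\le\frac{C\|K\|_2^2}s,\qquad
 \bigl|\{\lambda:|m|+\|M\|_{4/3}>s\}\bigr|\le\frac{C\|K\|_2^2}s .
\]
\end{lemma}
\begin{proof}
Since $\im M\ge0$,
\begin{equation}\label{dissip}
 (I-iM)^*(I-iM)=I+2\im M+M^*M\ge I+M^*M .
\end{equation}
Hence the harmonic function $u=\log|\det(I-iM/s)|$ is at least
$\frac12\sum_n\log(1+s_n(M)^2/s^2)$. Also $yu(iy)\to\|K\|_2^2/s$ as
$y\to\infty$. Thus $u$ is the Poisson integral of a positive measure of mass
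$\pi\|K\|_2^2/s$, which proves the first bound. Integrating it in $s$ gives
\[
 \int\sum_n\min\{s_n(M),s\}^{4/3}\,d\lambda\le C\|K\|_2^2s^{1/3}.
\]
The sum is at least $s^{4/3}$ wherever $\|M\|_{4/3}>s$. Finally, $m$ is the
Cauchy transform of a positive measure of mass $\|K\|_2^2$, so the rank-one case
applies to it.
\end{proof}

For a bounded, compactly supported, vector-valued Borel function $f$, define
\[
 \widehat f(t)=\int e^{-it\lambda}f(\lambda)\,d\lambda,\qquad
 \Phi_tf=\int e^{-it\lambda}RKf(\lambda)\,d\lambda .
\]

\begin{lemma}[Energy identity]\label{lem:energy}
For bounded $K$,
\begin{equation}\label{energy}
 \|\Phi_tf\|^2=2\int_{-\infty}^te^{-2\eta(t-s)}\im\ip{\widehat{Mf}(s)}{\widehat f(s)}\,ds
 \le4\pi\|f\|_{L^2}\|Mf\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
The bounded function $x(t)=\Phi_tf$ satisfies $\dot x=-iHx-\eta x+iK\widehat f$
and $K^*x=\widehat{Mf}$. Differentiate $\|x\|^2$, solve the resulting scalar
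equation, and apply Plancherel's theorem.
\end{proof}

The next lemma is where randomness is used. The vector $Y(\gamma)f$ can have
arbitrarily large norm, yet the state that it produces stays small at all times.

\begin{lemma}[A maximal inequality]\label{lem:maximal}
Let $K\ge0$ be Hilbert--Schmidt, let $\|Y(h)\|\le\eps|h|$, and let $\gamma$ be a
standard Gaussian vector in $\R^N$. Then
\[
 \E\sup_{t\in\R}\|\Phi_t(Y(\gamma)f)\|^2
 \le C\eps^2\|f\|_{L^2}\,\bigl\|(|m|+\|M\|_2)f\bigr\|_{L^2}.
\]
\end{lemma}
\begin{proof}
\emph{The mean.} Write $K\mathsf E_H(dx)K=\varrho(x)\mu(dx)$ with $\varrho\ge0$
and $\tr\varrho=1$, and put
$\varphi_t(x)=\int e^{-it\lambda}(x-z)^{-1}f(\lambda)\,d\lambda$. The spectral
theorem and \eqref{sums} give
\[
 \E\|\Phi_t(Y(\gamma)f)\|^2=\sum_k\int\|\varrho^{1/2}Y_k\varphi_t\|^2\,d\mu
 \le2\eps^2\int\|\varphi_t\|^2\,d\mu .
\]
Apply Lemma~\ref{lem:energy} to multiplication by $x$ on $L^2(\mu;\Hc)$, with
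the inclusion of the constants in place of $K$. The sandwiched resolvent is then
$mI$, so the last integral is at most $4\pi\|f\|_{L^2}\|mf\|_{L^2}$.

\emph{The fluctuation.} By \eqref{energy}, $\|\Phi_t(Y(\gamma)f)\|^2$ differs
from its mean, for all $t$ at once, by at most $2\int|\theta(s)-\E\theta(s)|\,ds$,
where
\[
 \theta(s)=\sum_{k,l}\gamma_k\gamma_l\ip{\widehat{MY_lf}(s)}{Y_k\widehat f(s)}.
\]
The variance of this quadratic form is at most twice the sum of the squared
moduli of its coefficients. Summing first over $k$ gives
$\operatorname{Var}\theta(s)\le4\eps^2\|\widehat f(s)\|^2\sum_l\|\widehat{MY_lf}(s)\|^2$.
By Cauchy--Schwarz, Plancherel and \eqref{sums},
\[
 \E\int|\theta-\E\theta|\,ds\le4\pi\eps\|f\|_{L^2}\Bigl(\sum_l\|MY_lf\|_{L^2}^2\Bigr)^{1/2}
 \le C\eps^2\|f\|_{L^2}\bigl\|\|M\|_2f\bigr\|_{L^2}.\qedhere
\]
\end{proof}

Both lemmas also hold for the operator $\Phi_t^-$ defined with $R^*$ in place of
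$R$, and with $M^*$ in place of $M$. To see this, change the signs of $H$,
$\lambda$ and $t$.

\section{A scattering dichotomy for Gaussian operators}

\begin{maintheorem}[Gaussian Kato--Rosenblum theorem]\label{thm:dichotomy}
For a Gaussian operator $X$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every self-adjoint $B$, $B+X\sim B+X'$ almost surely.
\item For every self-adjoint $B$ there is a deterministic compact self-adjoint
$C$ such that $B+X\sim B+C$ almost surely.
\item For every orthonormal basis $(e_n)$, $\sum_n|\ip{Xe_n}{e_n}|<\infty$ almost surely.
\item Some trace-class operator dominates $X$.
\end{enumerate}
When they fail, there is also a self-adjoint $B$ with full absolutely continuous
spectrum such that, with positive probability, the absolutely continuous
spectrum of $B+X$ is not full.
\end{maintheorem}

\subsection{Filtered evolutions}
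For a unit vector $\phi$, put $\psi=\Pac(H)\phi$ and
\[
 d_\phi(H,H')=\sup_{t\in\R}\|e^{-itH}\psi-e^{-itH'}\Pac(H')\psi\|.
\]
If $H_1\sim H'$, then
\begin{equation}\label{osc}
 \limsup_{s,t\to\pm\infty}\|e^{itH_1}e^{-itH}\psi-e^{isH_1}e^{-isH}\psi\|\le2d_\phi(H,H').
\end{equation}
We estimate $d_\phi$ through a version of $e^{-itH}\psi$ that depends smoothly on $H$.

Let $K\ge0$ satisfy $\|K\|_2^2\le2$ and $\phi=Ke$ with $\|e\|\le1$. Any
representation \eqref{factor} with $\|K\|_2\le1$ can be brought to this form.
Indeed, put $\widetilde K=(K^2+\phi\otimes\phi)^{1/2}$ and write
$K=J\widetilde K$ with a contraction $J$. Passing to $\widetilde K$ replaces
$Y_k$ by $J^*Y_kJ$ and $\Sigma(M)$ by $J^*\Sigma(M)J$.

Fix $r\ge1$ and a smooth function $0\le\vartheta\le1$ equal to one on $[0,1]$
and to zero on $[4,\infty)$. For each $\eta$ let $\mathcal G\subseteq[-r,r]$ be a
Borel set with $|[-r,r]\setminus\mathcal G|\le C_0/r$. Here $C_0$ is an absolute
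constant, fixed in Section~\ref{sec:threshold}; until then $\mathcal G=[-r,r]$
suffices. Define
\[
 \chi=\mathbf1_{\mathcal G}\,\vartheta\Bigl(\frac{|m|^2+\|M\|_2^2}{r^2}\Bigr),\qquad
 F_t(H)=\frac1\pi\int\chi\,e^{-it\lambda}(\im R)\phi\,d\lambda
 =\frac{\Phi_t(\chi e)-\Phi_t^-(\chi e)}{2\pi i}.
\]
By Lemma~\ref{lem:weak}, $\chi=1$ on $[-r,r]$ outside a set of measure $C_1/r$,
with $C_1$ absolute. Put
\[
 \omega_r(H,\phi)=\sup\{\|\mathsf E_H(S)\Pac(H)\phi\|:\ |S\cap[-r,r]|\le C_1/r\}.
\]
This number is at most one, does not depend on $K$, and tends to zero as $r\to\infty$.

\begin{lemma}[Removing the filter]\label{lem:filter}
For all self-adjoint $H,H'$,
\[
 d_\phi(H,H')\le2\omega_r(H,\phi)+2\liminf_{\eta\downarrow0}\sup_t\|F_t(H)-F_t(H')\|.
\]
\end{lemma}
\begin{proof}
With the Poisson kernel $p_\eta$ we have $F_t(H)=h_t(H)\phi$, where
$h_t=p_\eta*(\chi e^{-it\,\cdot})$ and $0\le h_0\le1$. Fix $t$ and let
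$\eta\downarrow0$. First,
$|h_t(x)-e^{-itx}h_0(x)|\le\int p_\eta(y)|e^{ity}-1|\,dy\to0$.

Let $\mu_s+\mu'\,dx$ be the Lebesgue decomposition of the spectral measure of
$\phi$. Where $\chi\ne0$ we have $\pi p_\eta*\mu_s\le\im\ip{Me}e\le2r$. Also
$p_\eta*\mu_s\to0$ almost everywhere. Dominated convergence on $[-r,r]$ gives
$\int h_0^2\,d\mu_s\le\int\chi\,p_\eta*\mu_s\to0$. Hence
\[
 F_t(H)-e^{-itH}\Pac(H)F_0(H)\to0,
\]
and the same holds for $H'$. Since $p_\eta*\mu'\to\mu'$ in $L^1$,
\[
 \|\psi-F_0(H)\|^2=\int(1-h_0)^2\mu'+o(1)\le\int(1-\chi)\,p_\eta*\mu'+o(1)\le\omega_r(H,\phi)^2+o(1).
\]
Now pass from $e^{-itH}\psi$ to $F_t(H)$, to $F_t(H')$, to
$e^{-itH'}\Pac(H')F_0(H')$, and to $e^{-itH'}\Pac(H')\psi$. The last step uses
$\|F_0(H')-\psi\|\le\|F_0(H')-F_0(H)\|+\omega_r(H,\phi)+o(1)$.
\end{proof}

\begin{proposition}[Comparison of independent copies]\label{prop:copies}
If a Gaussian operator $V$ satisfies \eqref{factor} with the present $K$, then for
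every self-adjoint $B$
\begin{equation}\label{copies}
 \E\sup_t\|F_t(B+V)-F_t(B+V')\|\le C_r\eps .
\end{equation}
Consequently every Gaussian $V$ satisfies
\begin{equation}\label{pearson}
 \E\,d_\phi(B+V,B+V')\le2\E\,\omega_r(B+V,\phi)+C_r\nu(V).
\end{equation}
\end{proposition}
\begin{proof}
For fixed $\eta$, the map $A\mapsto(F_t(B+A))_{t\in\R}$ into $C_b(\R;\Hc)$ is
smooth with bounded derivatives. By \eqref{gauss} and Fatou's lemma it suffices
to bound $\E\sup_t\|\sum_{k\le N}\gamma_k\partial_kF_t(H)\|$ uniformly in $H$
and $N$. We have
\begin{equation}\label{derivs}
 \partial_k(RK)=-RKY_kM,\qquad\partial_kM=-MY_kM .
\end{equation}
Thus $|\nabla m|\le2\eps\|M\|_2^2$ and $|\nabla\|M\|_2^2|\le2\eps\|M\|_2^3$, so
$|\nabla\chi|\le C_r\eps$. Both $\chi$ and $\nabla\chi$ vanish unless
$|\lambda|\le r$ and $|m|,\|M\|_2\le2r$. Moreover
\[
 \sum_k\gamma_k\partial_k\bigl[\Phi_t(\chi e)\bigr]
 =\Phi_t\bigl((\gamma\cdot\nabla\chi)e\bigr)-\Phi_t\bigl(Y(\gamma)\chi Me\bigr).
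\]
Lemma~\ref{lem:energy} bounds the first term and Lemma~\ref{lem:maximal} bounds
the second. In each case the supremum over $t$ has second moment at most
$C_r\eps^2$. The same applies to $\Phi_t^-$, and \eqref{copies} follows.

If $\eps>\nu(V)$, then $V$ has a representation \eqref{factor} with
$\|K\|_2\le1$. Enlarge $K$ as above. Lemma~\ref{lem:filter} and Fatou's lemma
give \eqref{pearson}.
\end{proof}

\subsection{Resonant blocks}
The converse starts from a structural description of $\nu(X)=\infty$.

\begin{lemma}[Extraction of blocks]\label{lem:blocks}
Let $X$ be Gaussian with $\nu(X)=\infty$, and let $\delta>0$. There is an
orthogonal decomposition $\Hc=\mathcal L\oplus\bigoplus_{j\ge1}\mathcal F_j\oplus\mathcal J$
with $\dim\mathcal L=\infty$ and $\dim\mathcal F_j<\infty$ with the following
properties. The compression of $X$ to $\mathcal J^\perp$ is
$0\oplus\bigoplus_jV_j+T$, where $\E\|T\|_1<\infty$, $\|V_j\|\le\|X\|$, and each
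$V_j$ is a fixed linear function of $X$. In a suitable orthonormal basis of
$\mathcal F_j$, the matrix $V=V_j$ satisfies
\begin{equation}\label{resonant}
 \E V_{\alpha\alpha}^2=q_\alpha^2,\qquad\E|V_{\alpha\beta}|^2\le2q_\alpha q_\beta,
 \qquad q_\alpha\ge0,\qquad\sum_\alpha q_\alpha=\delta .
\end{equation}
\end{lemma}
\begin{proof}
By compactness, $\E\|Xu_n\|\to0$ along every orthonormal sequence. Choose one
with $\sum_n\E\|Xu_n\|<\infty$, and call its closed span $\mathcal L_0$. Then
$\E\|XP_{\mathcal L_0}\|_1<\infty$. If $\mathcal M$ has finite codimension in
$\mathcal L_0^\perp$, \eqref{nu-trace} gives
$\nu(P_{\mathcal M}XP_{\mathcal M})=\infty$.

It follows that $\nu(P_EXP_E)$ is unbounded over finite-dimensional
$E\subset\mathcal M$. Otherwise a weak limit of dominating operators would be
trace class and dominate $P_{\mathcal M}XP_{\mathcal M}$. On subspaces of a fixed
dimension this function is continuous and has infimum zero, again by
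\eqref{nu-trace}. These subspaces form a connected set, so the value $\delta$ is
attained. We may therefore choose mutually orthogonal
$E_j\subset\mathcal L_0^\perp$ with
\[
 \nu(P_{E_j}XP_{E_j})=\delta,\qquad
 \E\|P_{E_j}XP_{E_1\oplus\dots\oplus E_{j-1}}\|_1\le2^{-j}.
\]
The second condition holds once $P_{\mathcal M}$ is far enough along a sequence
that decreases strongly to zero. Put $V_j=P_{E_j}XP_{E_j}$.

Let $Q$ dominate $V_j$ on $E_j$ with the minimal trace $\delta$. We use John's
contact-point argument. Let $\mathcal C$ be the compact set of unit vectors that
give equality in \eqref{dom}. The closed cone generated by
$\{v\otimes v:v\in\mathcal C\}$ contains $I$. If not, separation gives a
self-adjoint $D$ with $\tr D<0$ and $\ip{Dv}v>0$ on $\mathcal C$. Then $Q+sD$
dominates $V_j$ for small $s>0$, contrary to minimality. Hence
$I=\sum_{\alpha\le n}v_\alpha\otimes v_\alpha$, where each $v_\alpha$ gives
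equality in \eqref{dom}. Put $q_\alpha=\ip{Qv_\alpha}{v_\alpha}$. These numbers
sum to $\delta$.

The map $u\mapsto(\ip u{v_\alpha})_\alpha$ embeds $E_j$ isometrically in
$\mathbb C^n$. So $E_j$ lies in an $n$-dimensional space $\mathcal F_j$ with an
orthonormal basis that projects to $(v_\alpha)$. Take the extra dimensions from
$\mathcal L_0$, mutually orthogonal, leaving an infinite-dimensional remainder
$\mathcal L$. Extend $V_j$ by zero. Now \eqref{polar} gives \eqref{resonant}.
\end{proof}

A \emph{scatterer} is a triple $(\mathcal F,B,w)$, where $B$ is self-adjoint on a
finite-dimensional space $\mathcal F$ and $w\in\mathcal F$. For self-adjoint $V$
on $\mathcal F$ put
\[
 m^V(z)=\ip{(B+V-z)^{-1}w}w,\qquad S^V=\frac{2+im^V}{2-im^V}.
\]
The \emph{transfer function} $S^V$ is rational, unimodular on $\R$, bounded by one
in the upper half-plane, and equal to one at infinity.

\begin{lemma}[A resonant scatterer]\label{lem:resonance}
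There are absolute constants $\delta,c>0$ such that every Gaussian matrix $V$
satisfying \eqref{resonant} has a scatterer with $\|B\|\le2$, $\|w\|\le1$ and
$\E\int_0^1|S^V-S^{V'}|^2\,d\lambda\ge c$.
\end{lemma}
\begin{proof}
Take $w_\alpha=\sqrt{q_\alpha}$ and $B=\operatorname{diag}(b_\alpha)$. Let the
$b_\alpha$ be uniform on $[-1,2]$ and $\lambda$ uniform on $[0,1]$, all
independent of each other and of $V,V'$. The events
$\mathcal R_\alpha=\{|b_\alpha-\lambda|\le q_\alpha\}$ are independent, with
probabilities $2q_\alpha/3$.

Condition on $\mathcal R_\alpha$, where $q_\alpha>0$. Then
$\tau=(b_\alpha-\lambda)/q_\alpha$ is uniform on $[-1,1]$. The variables $\tau$,
$\lambda$, $(b_\beta)_{\beta\ne\alpha}$, $V$ and $V'$ are independent, and
$\lambda$ is still uniform. Delete coordinate $\alpha$. Let $\Gamma$ be the
resolvent at $\lambda$ of the remaining block of $B+V$, and let $w^\circ$ be the
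remaining part of $w$. Put $y=(V_{\beta\alpha}/\sqrt{q_\alpha})_{\beta\ne\alpha}$
and $\gamma=V_{\alpha\alpha}/q_\alpha$, a standard Gaussian. The Schur complement
formula gives
\[
 m^V(\lambda)=\ip{\Gamma w^\circ}{w^\circ}
 +\frac{|1-\ip{\Gamma w^\circ}y|^2}{\tau+\gamma-\ip{\Gamma y}y}.
\]
We have $\|w^\circ\|^2+\E\|y\|^2\le3\delta$. Apply Lemma~\ref{lem:weak}, with
$\eta\downarrow0$, to the operator with columns $w^\circ,y$. Each of the three
inner products exceeds $s$ in modulus with conditional probability at most
$C\delta/s$.

As $\delta\to0$, the conditional law of $(m^V,m^{V'})$ therefore tends to that of
$((\tau+\gamma)^{-1},(\tau+\gamma')^{-1})$, uniformly in all other data. The two
coordinates of the limit differ almost surely. Hence
$\E[|S^V-S^{V'}|^2\mid\mathcal R_\alpha]\ge c_0$ for small $\delta$, with $c_0>0$
absolute. The number $n$ of events that occur satisfies $n-\binom n2\le1$, so
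\[
 \E|S^V-S^{V'}|^2\ge c_0\sum_\alpha\Pbb(\mathcal R_\alpha)
 -4\sum_{\alpha<\beta}\Pbb(\mathcal R_\alpha\cap\mathcal R_\beta)\ge\tfrac23c_0\delta-\delta^2 .
\]
Fix $\delta$ small, and then fix a value of $B$ that attains at least the average.
\end{proof}

\subsection{Chains of scatterers}
Take scatterers $(\mathcal F_j,B_j,w_j)$ with $\sup_j(\|B_j\|+\|w_j\|)<\infty$,
and points $1=x_1<x_2<\cdots$ with $\ell_j=x_{j+1}-x_j\ge1$. The \emph{chain} is
the operator on $L^2(\R)\oplus\bigoplus_j\mathcal F_j$ given by
\[
 B_0(u,\xi)=\Bigl(-iu'+\sum_j\ip{\xi_j}{w_j}\zeta_j,\ \bigl(B_j\xi_j+\zeta_j(u)w_j\bigr)_j\Bigr),
 \qquad\zeta_j=\delta_{x_j}.
\]
Its domain consists of the pairs for which the first component lies in $L^2$. At
a jump, $u$ is evaluated as the mean of its one-sided limits. The \emph{paired
chain} uses $\zeta_j=(\delta_{x_j}+\delta_{-x_j})/\sqrt2$ instead, and attaches a
second copy of each scatterer through $(\delta_{x_j}-\delta_{-x_j})/\sqrt2$.

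Both operators are symmetric, by integration by parts. Let $\theta$ be smooth on
$[0,\infty)$, supported in $[0,1/2]$, with $\theta(0)=1$ and $\theta=0$ on
$(-\infty,0)$. Adding $i\sum_j\ip{\xi_j}{w_j}\theta*\zeta_j$ to $u$, with the sum
over all attached scatterers, is a bounded invertible map. It removes the jumps
and conjugates $B_0$ to a perturbation of $p\oplus0$, where $p=-i\,d/dx$, of
relative bound zero. Thus $B_0\pm i\kappa$ is onto for large $\kappa$, and $B_0$
is self-adjoint.

Under $e^{-itB_0}$ the function $u$ moves to the right with unit speed between
the points. Let $a$ and $b$ be the values of $\zeta_j$ on the left and right
limits of $u$. Then
\[
 b=a-i\ip{\xi_j}{w_j},\qquad i\dot\xi_j=B_j\xi_j+\tfrac12(a+b)w_j .
\]
For time dependence $e^{-izt}$ this says $b=S_j^0(z)a$. By the Laplace transform,
a wave $f(x-t)$ that meets an unexcited scatterer of the chain leaves it as
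$(S_j^0(p)f)(x-t)$. The operator $S_j^0(p)$ is unitary and maps $L^2(-\infty,0)$
into itself.

Below, $V_j$ and $V_j'$ are random self-adjoint operators on $\mathcal F_j$ whose
norms are almost surely bounded in $j$. In the paired chain they act only on the
first copies. We write $S_j,S_j'$ for the corresponding transfer functions, and
put $H=B_0+\bigoplus V_j$ and $H'=B_0+\bigoplus V_j'$.

\begin{lemma}[Divergent phases]\label{lem:chain}
Suppose that $\E\int_0^1|S_j-S_j'|^2\,d\lambda\ge c>0$ for all $j$. For a suitable
deterministic choice of the points of the chain, $W_+(H,H')$ fails to exist with
positive probability.
\end{lemma}
\begin{proof}
All norms here are taken in $L^2$ of the probability space. Put
\[
 f_0=e^x\mathbf1_{\{x<0\}},\qquad f_j=S_j'(p)f_{j-1},\qquad\tilde f_j=S_j(p)f_{j-1}.
\]
These functions do not depend on the points. By Plancherel,
$\|f_j-\tilde f_j\|^2\ge c/(4\pi)$. Choose $\ell_j$ so that the parts of $f_j$
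and $\tilde f_j$ in $(-\infty,-\ell_j)$ have norm at most $1/j$.

The vector $\phi=(f_0,0)$ is absolutely continuous for $H'$, because
$\ip{e^{-itH'}\phi}\phi=\ip{e^{-itp}f_0}{f_0}$. Put $t_j=x_{j+1}$. Let $\iota_jf$
be the vector equal to $f(\cdot-t_j)$ on $(x_j,x_{j+1})$ and zero elsewhere. On
that interval $e^{-it_jH'}\phi$ equals $\iota_jf_j$. By unitarity, the rest of
$e^{-it_jH'}\phi$ has norm at most $1/j$. Also, the part of
$e^{-i(t_j-t_{j-1})H}\iota_{j-1}f_{j-1}$ on that interval is within $1/(j-1)$ of
$\iota_j\tilde f_j$. Hence
\[
 \|e^{it_jH}e^{-it_jH'}\phi-e^{it_{j-1}H}e^{-it_{j-1}H'}\phi\|\ge\|f_j-\tilde f_j\|-\frac4{j-1}.
\]
By bounded convergence, this rules out almost sure convergence.
\end{proof}

\begin{lemma}[Accumulated reflection]\label{lem:paired}
Put $\mathcal D=\{\lambda\in[0,1]:\sum_j|S_j(\lambda)-S_j^0(\lambda)|^2=\infty\}$.
The paired chain $B_0$ has full absolutely continuous spectrum. For a suitable
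deterministic choice of its points, $H$ almost surely has no absolutely
continuous spectrum on $\mathcal D$.
\end{lemma}
\begin{proof}
The $j$th pair multiplies the sum of the inputs at $\pm x_j$ by $S_j$ and their
difference by $S_j^0$. An input at $x_j$ thus continues with amplitude
$\mathsf t_j=(S_j+S_j^0)/2$ and reappears at $-x_j$ with amplitude
$\rho_j=(S_j-S_j^0)/2$. On the real line $|\mathsf t_j|^2+|\rho_j|^2=1$. For $B_0$
we have $\rho_j=0$. A wave started in $(0,1)$ then never returns there, so it has
the same spectral measure as for $p$. Its density is positive almost everywhere,
which proves the first assertion.

\emph{A recursion for the density.} Let $H_n$ retain only the first $n$ pairs.
Let $\phi$ be a unit vector supported in $[-x_n,x_n]$ and these pairs, with
spectral measures $\mu$ for $H$ and $\mu_n$ for $H_n$. For $\im z>0$, the vector
$\Psi=(H_n-z)^{-1}\phi$ vanishes on $x<-x_n$ and equals $b_n(z)e^{iz(x-x_n)}$ on
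$x>x_n$. Its one-sided limits and block components solve a finite linear system
with entire coefficients, so they are meromorphic in $\mathbb C$. From
$\im\ip\Psi\phi=\im z\,\|\Psi\|^2$ we obtain the density $\mu_n'=|b_n|^2/2\pi$.

For solutions of the homogeneous equation, let $U_n(z)$ be the ratio of the
output at $x_n$ to the input at $-x_n$. It is meromorphic, and unimodular on $\R$
by conservation of flux. For $H_{n+1}$, the input $a$ at $x_{n+1}$ satisfies
$a=e^{iz\ell_n}(b_n+U_ne^{iz\ell_n}\rho_{n+1}a)$, and $b_{n+1}=\mathsf t_{n+1}a$.
Hence, almost everywhere on $\R$,
\[
 |b_{n+1}|=|b_n|\,\frac{(1-|\rho_{n+1}|^2)^{1/2}}{|1-\rho_{n+1}U_ne^{2i\lambda\ell_n}|}.
\]
For $0\le s<1$ put $c_k=\binom{2k}k4^{-k}$, so that $c_k\le\frac12$ for $k\ge1$.
The mean of $(1-s^2)^{1/2}|1-se^{i\theta}|^{-1}$ over the circle is
\[
 (1-s^2)^{1/2}\sum_kc_k^2s^{2k}\le\tfrac12\bigl(1+(1-s^2)^{1/2}\bigr)\le1-s^2/4 .
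\]
The rational function $\mathsf t_{n+1}$ has finitely many zeros, and
$\int|b_{n+1}|^2\le2\pi$. As $\ell_n\to\infty$, the function $|b_{n+1}|$ therefore
converges weakly in $L^2(\Omega\times[0,1])$ to a limit that is at most
$(1-|\rho_{n+1}|^2/4)|b_n|$.

\emph{Choice of the points.} Put
$\Lambda_{n,N}=\mathbf1_{\mathcal D}\prod_{n<j\le N}(1-|\rho_j|^2/4)$. These
functions do not depend on the points, and they decrease to zero as
$N\to\infty$. For fixed $n$ they thus form a precompact subset of $L^2$. For all
large $\ell_n$ it follows that
\begin{equation}\label{choice1}
 \E\int\Lambda_{n+1,N}|b_{n+1}|\le\E\int\Lambda_{n,N}|b_n|+2^{-n}\qquad\text{for every }N>n.
\end{equation}
By finite propagation speed, the Fourier transforms of $\mu$ and $\mu_n$ agree on
$[-\ell_n,\ell_n]$, whatever the later points are. Let $k$ be the Fej\'er kernel
with spectrum in that interval. Jensen's inequality gives
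$k*\sqrt{\mu'}\le\sqrt{k*\mu}=\sqrt{k*\mu_n}$, and so
\[
 \int_{\mathcal D}\sqrt{\mu'}\le\int_{\mathcal D}\sqrt{k*\mu_n}+\|\mathbf1_{\mathcal D}-k*\mathbf1_{\mathcal D}\|_{L^2}.
\]
The right side is at most $3$ and tends to $\int_{\mathcal D}\sqrt{\mu_n'}$ as
$\ell_n\to\infty$. For all large $\ell_n$ we get
\begin{equation}\label{choice2}
 \E\int_{\mathcal D}\sqrt{\mu'}\le\E\int_{\mathcal D}|b_n|+2^{-n}.
\end{equation}

Fix a total sequence of unit vectors with bounded support and finitely many
nonzero blocks. Choose $\ell_n$ inductively so that \eqref{choice1} and
\eqref{choice2} hold for those of the first $n$ vectors that are supported in
$[-x_n,x_n]$ and the first $n$ pairs. For each vector and all large $n<N$,
iteration gives
\[
 \E\int_{\mathcal D}\sqrt{\mu'}\le\E\int\Lambda_{n,N}|b_n|+2^{2-n}.
\]
Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
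Fubini's theorem gives (i)$\Rightarrow$(ii), with $C$ a value of $X'$.
Transitivity gives the converse. Under (iv), the sum in (iii) has mean at most
$\tr Q$.

Assume (iv). Put $H=B+X$ and $H_N=B+X_{\le N}+X'_{>N}$. Each $A_k$ is trace class
by \eqref{factor}, so $H_N\sim B+X'$. Conditioning on $X_{\le N}$ in
\eqref{pearson} gives
\[
 \E\,d_\phi(H,H_N)\le2\E\,\omega_r(H,\phi)+C_r\nu(X_{>N}).
\]
Let $N\to\infty$, using Lemma~\ref{lem:dom}, and then let $r\to\infty$. By
\eqref{osc}, the limits $W_\pm(B+X',B+X)\phi$ exist almost surely. A countable
total set of vectors $\phi$ and the symmetry between $X$ and $X'$ give (i).

Suppose that (iv) fails. Apply Lemma~\ref{lem:blocks} with the $\delta$ of
Lemma~\ref{lem:resonance}. In an orthonormal basis containing those of all the
$\mathcal F_j$, the sum in (iii) has mean at least
$\sum_j\delta\sqrt{2/\pi}-\E\|T\|_1=\infty$. By Fernique's theorem \cite{Bog} it
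is not almost surely finite, so (iii) fails.

Next take the scatterers of Lemma~\ref{lem:resonance}. Identify $\mathcal L$ with
$L^2(\R)$, together with the second copies in the paired case. Put
$B=B_0\oplus B_{\mathcal J}$, where $B_{\mathcal J}$ is self-adjoint on
$\mathcal J$ with trace-class resolvent, and put $H=B+\bigoplus V_j$. Then
\[
 B+X-H=T+P_{\mathcal J}X+(I-P_{\mathcal J})XP_{\mathcal J}.
\]
The operators $(B+X-i)^{-1}P_{\mathcal J}$ and $P_{\mathcal J}(H-i)^{-1}$ are trace
class, since $X$ and $\bigoplus V_j$ are bounded. So the resolvents of $B+X$ and
$H$ differ by a trace-class operator, and $B+X\sim H$ almost surely. The same
holds for $X'$. With the chain, Lemma~\ref{lem:chain} now contradicts (i).

Finally, $\E\int_0^1|S_j-S_j^0|^2\ge c/4$ by the triangle inequality. The
integrands are bounded, so their upper limit is positive on a subset of
$\Omega\times[0,1]$ of positive measure. Hence $\E|\mathcal D|>0$. With the paired
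chain, Lemma~\ref{lem:paired} proves the last assertion.
\end{proof}

\begin{corollary}[Independent entries]
Let a Gaussian operator $X$ have independent entries $X_{ij}$, $i\le j$, in an
orthonormal basis. Then \eqref{law} holds if and only if $\E|X_{ij}|^2\le q_iq_j$
for some nonnegative summable sequence $q$.
\end{corollary}
\begin{proof}
If $Q$ dominates $X$, use \eqref{polar} and $q_i=\sqrt2\,Q_{ii}$. Conversely,
independence gives $\E\ip{Xu}u^2\le2\sum_{i,j}\E|X_{ij}|^2|u_i|^2|u_j|^2$, so
$\sqrt2\operatorname{diag}(q)$ dominates $X$.
\end{proof}

\section{The threshold for compensation}\label{sec:threshold}

\begin{maintheorem}[Sharp condition for scattering against $B$]\label{thm:threshold}
Let $Q\ge0$ be trace class with singular values $q_n$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_nq_n\sqrt{\log n}<\infty$.
\item For every Gaussian $X$ dominated by $Q$ and every self-adjoint $B$,
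$B+X\sim B$ almost surely.
\item For all such $X$ and $B$, the absolutely continuous parts of $B+X$ and $B$
are almost surely unitarily equivalent.
\end{enumerate}
When they fail, there are a Gaussian $X$ dominated by $Q$, with independent
entries in an eigenbasis of $Q$, and a $B$ with full absolutely continuous
spectrum, such that $B+X$ almost surely has no absolutely continuous spectrum on
$[0,1]$.
\end{maintheorem}

\subsection{Control of the self-energy}
Comparison with $B$ itself involves the mean second-order term $\Sigma(M)$. It is
bounded by $\|M\|_1$, but Lemma~\ref{lem:weak} does not control that norm. Call a
Gaussian operator \emph{$\eps$-regular} if it has a representation \eqref{factor}
with $\|K\|_2\le1$ such that
\begin{equation}\label{regular}
 |\{\lambda:\|\Sigma(M_H)\|>\eps^2s\}|\le1/s
 \qquad\text{for all self-adjoint }H\text{ and all }\eta,s>0.
\end{equation}

\begin{proposition}[Comparison with the background]\label{prop:background}
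For each $r\ge1$ there is $\eps(r)>0$ with the following property. If $V$ is
$\eps$-regular with $\eps\le\eps(r)$, and $(H,H')$ is either $(B,B+V)$ or
$(B+V,B)$, then for every unit vector $\phi$
\[
 \E\,d_\phi(H,H')\le2\E\,\omega_r(H,\phi)+C_r\eps .
\]
\end{proposition}
\begin{proof}
Enlarge $K$ so that $\phi=Ke$, which preserves \eqref{regular}. Put
\[
 \mathcal G=\{\lambda\in[-r,r]:\|M_B\|_{4/3}\le r,\ \|\Sigma(M_B)\|\le\eps^2r\}.
\]
By Lemma~\ref{lem:weak} and \eqref{regular}, its complement in $[-r,r]$ has
measure at most $C_0/r$. This fixes $C_0$. For $0\le s\le1$ let $M_s$ be the
sandwiched resolvent of $B+\sqrt sV$.

\emph{A bound at fixed energy.} We claim that, for $\lambda\in\mathcal G$,
\begin{equation}\label{onshell}
 \E\bigl[\|\Sigma(M_s)\|^2;\ \|M_s\|_2\le2r\bigr]\le C_r\eps^4 .
\end{equation}
Put $\widetilde M=M(I-iM)^{-1}$. By \eqref{dissip} and \eqref{derivs},
\[
 \|\widetilde M\|\le1,\quad\|M-\widetilde M\|_1\le\|M\|_2^2,\quad
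 \partial_k\widetilde M=-\widetilde MY_k\widetilde M,\quad
 \Delta\widetilde M=2\widetilde M\Sigma(\widetilde M)\widetilde M .
\]
Let $D_s=\|\widetilde M_s-\widetilde M_0\|_1$. The definition of $\mathcal G$,
\eqref{sums} and $\|\widetilde M_s-\widetilde M_0\|\le2$ give
\begin{equation}\label{Ds}
 \|\widetilde M_s\|_{4/3}\le r+D_s,\qquad\|\widetilde M_s\|_2^2\le2r^2+4D_s,\qquad
 \|\Sigma(\widetilde M_s)\|\le C_r\eps^2(1+D_s).
\end{equation}
For a trace-class $T$, polar decomposition and H\"older's inequality give
\[
 \|TY(\gamma)T\|_1\le\bigl\||T|^{1/3}\bigr\|_4^2\,\bigl\||T|^{2/3}Y(\gamma)|T^*|^{2/3}\bigr\|_2 .
\]
Hence $\E\|TY(\gamma)T\|_1\le2\eps\|T\|_{4/3}^2$ by \eqref{sums}. The two formulas
in \eqref{gauss} now yield
\[
 \E\|\widetilde M_s-\E\widetilde M_s\|_1\le C_r\eps(1+\E D_s^2),\qquad
 \|\E\widetilde M_s-\widetilde M_0\|_1\le C_r\eps^2\sup_{u\le s}(1+\E D_u^2).
\]
The gradient of $D_s$ in the Gaussian coordinates has norm at most
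$\eps\|\widetilde M_s\|_2^2$. The Gaussian Poincar\'e inequality gives
$\operatorname{Var}D_s\le C_r\eps^2(1+\E D_s^2)$. For small $\eps$ it follows that
$1+\E D_s^2\le2+2(\E D_s)^2$.

Thus the continuous function $a(s)=\sup_{u\le s}\E D_u$ satisfies $a(0)=0$ and
$a\le C_r\eps(1+a^2)$. If $C_r\eps<1/2$, it never takes the value one. So
$\E D_s^2\le3$. Now \eqref{Ds} and
$\|\Sigma(M_s)\|\le\|\Sigma(\widetilde M_s)\|+2\eps^2\|M_s\|_2^2$ prove
\eqref{onshell}.

\emph{The drift.} By \eqref{derivs},
\[
 \Delta\bigl[\Phi_t(\chi e)\bigr]=\Phi_tf,\qquad
 f=(\Delta\chi)e-2Y(\nabla\chi)Me+2\chi\Sigma(M)Me .
\]
We have $\Delta M=2M\Sigma(M)M$ and $\sum_k\|\partial_kM\|_2^2\le2\eps^2\|M\|_2^4$.
Hence $\|f\|\le C_r(\eps^2+\|\Sigma(M)\|)$ pointwise, and $f$ vanishes unless
$\lambda\in\mathcal G$ and $\|M\|_2\le2r$. The same holds for $\Phi_t^-$, because
$\Sigma(M^*)=\Sigma(M)^*$. Lemma~\ref{lem:energy} and \eqref{onshell} give
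$\E\|\Delta F_t(B+\sqrt sV)\|\le C_r\eps^2$. By \eqref{gauss},
\[
 \sup_t\|\E F_t(B+V)-F_t(B)\|\le C_r\eps^2 .
\]
Together with \eqref{copies} and Jensen's inequality, this gives
$\E\sup_t\|F_t(B+V)-F_t(B)\|\le C_r\eps$. Apply Lemma~\ref{lem:filter} and
Fatou's lemma.
\end{proof}

\begin{corollary}[Regular tails]\label{cor:tails}
Suppose that $X=U_N+V_N$ for every $N$, where $U_N$ is almost surely trace class,
$V_N$ is independent of $U_N$ and $\eps_N$-regular, and $\eps_N\to0$. Then
$B+X\sim B$ almost surely for every self-adjoint $B$.
\end{corollary}
\begin{proof}
Put $H=B+X$ and $H_N=B+U_N$, so that $H_N\sim B$. We apply
Proposition~\ref{prop:background} conditionally on $U_N$. For large $N$ it gives
$\E\,d_\phi(H,H_N)\le2\E\,\omega_r(H,\phi)+C_r\eps_N$. By \eqref{osc},
$W_\pm(B,H)$ exist almost surely.

For the other direction, let $\phi=\Pac(B)\phi$ be a unit vector. Fix a sign and
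put $\phi_N=W_\pm(H_N,B)\phi$. The spectral measure of $\phi_N$ for $H_N$ is that
of $\phi$ for $B$. Hence
$\E\,d_{\phi_N}(H_N,H)\le2\omega_r(B,\phi)+C_r\eps_N$. Since
$e^{-itH_N}\phi_N-e^{-itB}\phi\to0$, the oscillation of $e^{itH}e^{-itB}\phi$ at
$\pm\infty$ is at most $2d_{\phi_N}(H_N,H)$. Let $N\to\infty$ and then
$r\to\infty$.
\end{proof}

\subsection{The square root of the logarithm}
We use the following standard estimate. For $p=2^k$, $k\ge1$, the Hilbert
transform has norm at most $Cp$ on $L^p(\R;\Sc_p)$ and on $L^{p'}(\R;\Sc_{p'})$
\cite[Section~5.4]{HNVW}. The vector-valued Calder\'on--Zygmund theorem
\cite[Theorem~5.6.1]{Grafakos} then gives weak type $(1,1)$ with constant $Cp$.
Apply this to the Poisson regularization of a measure $\sigma$ with values in
$\Sc_p$ or $\Sc_{p'}$ and total variation $\|\sigma\|$. In the norm of that space,
\begin{equation}\label{umd}
 \Bigl|\Bigl\{\lambda:\Bigl\|\int\frac{\sigma(dx)}{x-z}\Bigr\|>s\Bigr\}\Bigr|\le\frac{Cp\|\sigma\|}s .
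\end{equation}

\begin{lemma}[Logarithmic weights]\label{lem:log}
Let $Q=\sum_nq_n\,e_n\otimes e_n$, with $(e_n)$ orthonormal and $q_n\ge0$ in any
order. If $\eps=\sum_nq_n\sqrt{1+\log n}$ is positive and finite, then every
Gaussian operator dominated by $Q$ is $C\eps$-regular.
\end{lemma}
\begin{proof}
For $j\ge0$ let $P_j$ project onto the $e_n$ with $2^j\le1+\log n<2^{j+1}$. Put
\[
 K^2=\eps^{-1}\sum_j2^{j/2}QP_j,\qquad\tau_j=\tr K^2P_j,\qquad D=\sum_j2^{-j/4}P_j .
\]
Then $\sum_j\tau_j\le1$. By Lemma~\ref{lem:dom}, $A_k=Q^{1/2}Z_kQ^{1/2}$ with
$\|Z(h)\|\le|h|$. So \eqref{factor} holds with $Y_k=\eps DZ_kD$, and
\[
 \Sigma(M)=\eps^2\sum_{a,b,c,d\ge0}2^{-(a+b+c+d)/4}\,T_{abcd},\qquad
 T_{abcd}=P_a\Bigl(\sum_kZ_kP_bMP_cZ_k\Bigr)P_d .
\]
Let $j=\min\{a,b,c,d\}$ and $p=2^{j+1}$. We claim that
\begin{equation}\label{block}
 |\{\lambda:\|T_{abcd}\|>s\}|\le C2^j(\tau_b+\tau_c)/s .
\end{equation}
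The function $P_bMP_c$ is the Cauchy transform of a measure whose variation in
$\Sc_1$ is at most $\tau_b+\tau_c$. The rank of $P_j$ is at most $e^p$. On
operators of that rank, $\|\cdot\|_1\le e\|\cdot\|_{p'}$ and
$\|\cdot\|_p\le e\|\cdot\|$. If $j\in\{b,c\}$, apply \eqref{umd} to $P_bMP_c$ in
$\Sc_{p'}$ and use $\|T_{abcd}\|\le2\|P_bMP_c\|_1$. If $j\in\{a,d\}$, apply it to
$T_{abcd}$ in $\Sc_p$; the underlying measure has variation at most
$2e(\tau_b+\tau_c)$ there. This proves \eqref{block}.

Write $(a,b,c,d)=\mathbf o+(j,j,j,j)$, where the offset $\mathbf o$ has minimum
zero, and let $|\mathbf o|$ be the sum of its entries. Then
\[
 \Sigma(M)=\eps^2\sum_{\mathbf o}2^{-|\mathbf o|/4}T^{\mathbf o},\qquad
 T^{\mathbf o}=\sum_j2^{-j}T_{\mathbf o+(j,j,j,j)} .
\]
The terms of $T^{\mathbf o}$ have mutually orthogonal ranges and mutually
orthogonal supports. Its norm is therefore the supremum of their norms, and
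\eqref{block} gives $|\{\|T^{\mathbf o}\|>s\}|\le C/s$. A union bound over
$\mathbf o$ with thresholds $2^{|\mathbf o|/8}s$ proves \eqref{regular} for
$C\eps$.
\end{proof}

\subsection{A logarithmic level shift}
The next scatterer shows that the square root is attained. Let
\begin{gather*}
 \mathcal F=\mathbb C^n\oplus\mathbb C^n,\quad D=\operatorname{diag}(1,\dots,n),\quad
 B=D\oplus D,\quad w=(\mathbf1,0),\\
 V=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
 Z_{\alpha\beta}=\theta g_{\alpha\beta}\mathbf1_{\{\beta>\alpha\}},\qquad\theta^2=\frac\kappa{\log n},
\end{gather*}
where $\mathbf1=(1,\dots,1)$ and the $g_{\alpha\beta}$ are independent standard
real Gaussians. The operator $\theta I$ dominates $V$.

\begin{lemma}[Shifted levels]\label{lem:shift}
There are absolute constants $\kappa,c>0$ such that, for all large $n$,
\[
 \Pbb\{|S^V(\lambda)-S^0(\lambda)|\ge c\}\ge\tfrac12\qquad
 \text{if }\tfrac n4\le\lambda\le\tfrac n2,\quad\operatorname{dist}(\lambda,\mathbb Z)\ge\tfrac14 .
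\]
\end{lemma}
\begin{proof}
Write $Z(D-\lambda)^{-1}Z^*=\operatorname{diag}(\sigma_\alpha)+\Xi$, where $\Xi$ is
centered and
\[
 \sigma_\alpha=\theta^2\sum_{\beta>\alpha}\frac1{\beta-\lambda}
 =\theta^2\Bigl(\log\frac n{1+|\alpha-\lambda|}+O(1)\Bigr).
\]
The columns of $Z$ are independent and $\sum_\beta(\beta-\lambda)^{-2}\le C$. So
$\E|\ip{\Xi u}v|^2\le C\theta^4\|u\|^2\|v\|^2$.

Take $\kappa\le1/16$. For large $n$ we have $-C\theta^2\le\sigma_\alpha\le2\kappa$.
The entries of $\Gamma=(D-\lambda-\operatorname{diag}\sigma)^{-1}$ then have the
sign of $\alpha-\lambda$ and modulus at most $2/|\alpha-\lambda|$. Also
$|m^0(\lambda)|\le C$, and
\[
 2\kappa\le\ip{\Gamma\mathbf1}{\mathbf1}-m^0(\lambda)
 =\sum_\alpha\frac{\sigma_\alpha\Gamma_{\alpha\alpha}}{\alpha-\lambda}\le C .
\]
For the lower bound, the index nearest to $\lambda$ contributes at least
$3\kappa-o(1)$, and the negative terms sum to $o(1)$.

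By the Schur complement formula,
$m^V(\lambda)=\ip{(\Gamma^{-1}-\Xi)^{-1}\mathbf1}{\mathbf1}$. Put
$\Lambda=|\Gamma|^{1/2}$ and $y=\Gamma\mathbf1$, so that $\|\Lambda\|_2^2\le C\log n$
and $\|y\|\le C$. Then $\E\|\Lambda\Xi\Lambda\|_2^2\le C\kappa^2$. Fix $\kappa$ so
small that $\|\Lambda\Xi\Lambda\|\le1/2$ with probability at least $3/4$. On this
event
$(\Gamma^{-1}-\Xi)^{-1}=\Lambda(\operatorname{sgn}\Gamma-\Lambda\Xi\Lambda)^{-1}\Lambda$.
Applying the resolvent identity twice gives
\[
 |m^V(\lambda)-\ip{\Gamma\mathbf1}{\mathbf1}|\le|\ip{\Xi y}y|+2\|\Lambda\Xi y\|^2 .
\]
The right side has mean $O(\theta^2+\theta^4\log n)=o(1)$. Thus
$\kappa\le m^V(\lambda)-m^0(\lambda)\le C$ with probability at least $1/2$, which
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Assume (i). The weighted sum in Lemma~\ref{lem:log} for the operator in
\eqref{tail} is arbitrarily small if we first choose $\delta$ and then $P$. So
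$X_{>N}$ is $\eps_N$-regular with $\eps_N\to0$. Corollary~\ref{cor:tails} gives
(ii), and (ii) implies (iii).

Suppose that (i) fails. For large $j$ put $n=2^j$, and realize the space of
Lemma~\ref{lem:shift} on the eigenvectors of $Q$ with indices in $(4n,6n]$. Put
\[
 a_j=\min\{1/n,\ q_{8n}/\theta\},\qquad
 V_j=a_jV,\qquad B_j=a_jB+y_j,\qquad w_j=\sqrt{a_j}\,w .
\]
Here the $V_j$ are independent, and the $y_j$ are independent auxiliary variables,
uniform on $[-1,1]$. Then $\|B_j\|\le2$ and $\|w_j\|\le1$, and $Q$ dominates the
Hilbert--Schmidt Gaussian operator $X=\bigoplus V_j$. Cauchy condensation gives
$\sum_j2^ja_j=\infty$.

The transfer functions of the $j$th scatterer are those of Lemma~\ref{lem:shift},
evaluated at $(\lambda-y_j)/a_j$. For each $\lambda\in[0,1]$, the events
$\{|S_j(\lambda)-S_j^0(\lambda)|\ge c\}$ are therefore independent, with
probabilities at least $c'2^ja_j$. By the Borel--Cantelli lemma and Fubini's
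theorem, we can fix $(y_j)$ so that $|\mathcal D|=1$ almost surely. The orthogonal
complement of the blocks is infinite-dimensional, and $X$ vanishes on it. Use it
for $L^2(\R)$ and the second copies of the paired chain. Lemma~\ref{lem:paired}
gives the last assertion, which contradicts (iii).
\end{proof}

\section{Wigner arrays and Wiener area}
For a constant variance profile, the self-energy consists of traces and
transposes. Both are controlled by Lemma~\ref{lem:weak}.

\begin{maintheorem}[No logarithm for weighted Gaussian arrays]\label{thm:wigner}
Let $L_1,L_2:\ell^2\to\Hc$ be Hilbert--Schmidt, and let $G$ be an infinite array
of independent standard real Gaussians. For every self-adjoint $B$,
\[
 B+L_1GL_2^*+L_2G^{\mathsf T}L_1^*\sim B\qquad\text{almost surely}.
\]
\end{maintheorem}
\begin{proof}
We first show that the perturbation is $C\|L_1\|_2\|L_2\|_2$-regular. Rescale so
that $\|L_1\|_2=\|L_2\|_2>0$, and put $J=(L_1,L_2)$ and $\eps=\|J\|_2^2$. The
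perturbation is $J\widetilde GJ^*$, where $\widetilde G$ has off-diagonal blocks
$G$ and $G^{\mathsf T}$. Write $J=\sqrt\eps\,KU$, where $K\ge0$, $\|K\|_2=1$ and
$U$ is a partial isometry. Then \eqref{factor} holds with
$Y(g)=\eps U\widetilde GU^*$. With $T=J^*RJ/\eps$, summation over the matrix units
gives
\[
 \Sigma(M)=\eps^2\,U\begin{pmatrix}(\tr T_{22})I&T_{21}^{\mathsf T}\\
 T_{12}^{\mathsf T}&(\tr T_{11})I\end{pmatrix}U^* .
\]
Its norm is at most $\eps^2(|\tr T_{11}|+|\tr T_{22}|+\|T\|_2)$, so
Lemma~\ref{lem:weak} gives the claim.

Now let $P_N$ project onto the first $N$ coordinates and split
$L_2=L_2P_N+L_2(I-P_N)$. The first part yields a finite-rank operator. The second
yields an independent operator whose regularity constant tends to zero. Apply
Corollary~\ref{cor:tails}.
\end{proof}

\begin{corollary}[GOE, GUE and area]
Let $Q\ge0$ be trace class. Then $B+X\sim B$ almost surely, for each self-adjoint
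$B$, in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X=Q^{1/2}GQ^{1/2}$, where $G$ is an infinite GOE or GUE array.
\item $X=iQ^{1/2}ZAZ^{\mathsf T}Q^{1/2}$, where $Z$ has independent standard real
Gaussian entries and $A$ is real, skew-adjoint and Hilbert--Schmidt.
\end{enumerate}
The second case includes $i$ times the area of a $Q$-Wiener process.
\end{corollary}
\begin{proof}
For the GOE take $L_1$ and $L_2$ proportional to $Q^{1/2}$. The GUE is the sum of
a GOE and an independent antisymmetric part, for which $L_1$ is multiplied by
$i$. Apply the theorem twice, conditioning on the first summand.

In (ii), bring $A$ to its canonical form with $2\times2$ blocks of sizes
$\sigma_k$. Then $Z$ splits into two independent arrays $G,G'$. The operator $X$
has the form in the theorem, with $L_1=iQ^{1/2}$ and
$L_2=Q^{1/2}G'\operatorname{diag}(\sigma_k)$. The operator $L_2$ is almost surely
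Hilbert--Schmidt, so we may condition on $G'$. For the representation of Wiener
area in this form see \cite[Section~6]{Zhao}.
\end{proof}

\section{Perturbations with arbitrary law}

\begin{maintheorem}[Stability under a second-moment condition]\label{thm:general}
Let $X$ be any random compact self-adjoint operator dominated by $Q$. Suppose that
$\sum_{k>n}s_k(Q)=O((\log n)^{-1-\delta})$ for some $\delta>0$. For every
self-adjoint $B$, the absolutely continuous parts of $B+X$ and $B$ are almost
surely unitarily equivalent.
\end{maintheorem}
\begin{proof}
Enlarge $Q$ so that $K=Q^{1/2}$ is injective. Let $P_n$ project onto its first $n$
eigenvectors. For every self-adjoint $H$, the limit $M_H(\lambda+i0)$ exists in
norm for almost every $\lambda$, and $\pi^{-1}\im M_H(\lambda+i0)$ is the density
of $K\mathsf E_H(\cdot)\Pac(H)K$ \cite[Section~6.1]{Yafaev}. Since $K$ has dense
range, the rank of this density is the multiplicity of the absolutely continuous
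part of $H$. By Fubini's theorem it suffices to show that, for almost every
$\lambda$, the ranks for $B+X$ and $B$ agree almost surely.

\emph{Trace-class boundary values.} We have
$s_{3n}(M_B)\le s_n((I-P_n)M_B(I-P_n))$. With $\tau_n=\tr Q(I-P_n)$,
Lemma~\ref{lem:weak} gives $|\{ns_{3n}(M_B)>s\}|\le C\tau_n/s$. On a bounded
interval $\mathcal I$, therefore,
\[
 \int_{\mathcal I}\min\{1,ns_{3n}(M_B)\}\,d\lambda\le C_{\mathcal I}\,\tau_n\log(2+1/\tau_n).
\]
The right side is summable over $n=2^j$. So $\sum_{k>n}s_k(M_B)\to0$ locally in
measure as $n\to\infty$. This is uniform in $\eta$, and includes $\eta=0$ by
Fatou's lemma. Hence $M_B(\lambda+i\eta)\to M_B(\lambda+i0)$ in trace norm, locally
in measure. Choose $\eta_j\downarrow0$ so that $M_j=M_B(\lambda+i\eta_j)$ and
$M_\infty=M_B(\lambda+i0)\in\Sc_1$ satisfy $\sum_j\|M_j-M_\infty\|_1<\infty$ for
almost every $\lambda$.

Fix such a $\lambda$ at which also $M_{B+X}(\lambda+i0)$ exists almost surely. Put
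$D_j=M_j-M_\infty$, choose $c_j\to\infty$ with $\sum_jc_j\|D_j\|_1<\infty$, and
define
\[
 L^2=Q+|M_\infty|+|M_\infty^*|+\sum_jc_j(|D_j|+|D_j^*|),\qquad L\ge0.
\]
Then $L$ is injective and Hilbert--Schmidt. Moreover $M_j=LN_jL$ and
$M_\infty=LNL$ with bounded $N_j,N$ and $\|N_j-N\|\le1/c_j$.

\emph{The resolvent formula.} Put $Y_n=K^{-1}P_nXP_nK^{-1}$. By \eqref{polar}, the
form $(u,v)\mapsto\ip{XK^{-1}u}{K^{-1}v}$ extends to a bounded form with values in
$L^2(\Omega)$. Since $P_nL\to L$ in $\Sc_2$, the operators $LY_nL$ converge in
$L^2(\Omega;\Sc_2)$ to a self-adjoint $Z$. Along a subsequence they converge
almost surely.

The operator $I+N_jZ$ is invertible. Indeed, $M_j^*M_j\le\eta_j^{-1}\|Q\|\im M_j$,
and so $N_j^*L^2N_j\le\eta_j^{-1}\|Q\|\im N_j$. If $v=-N_jZv$, then
$\ip{N_jZv}{Zv}$ is real. Hence $LN_jZv=0$ and $v=0$. Put
$\Theta_j=(I+N_jZ)^{-1}$. The resolvent identity for $B+P_nXP_n$ gives, in the
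limit,
\[
 M_{B+X}(\lambda+i\eta_j)=L\Theta_jN_jL .
\]

We claim that $\Theta_j$ is bounded in $j$. Otherwise, along a subsequence,
$\|\Theta_j\|\to\infty$ and $\Xi_j=\Theta_j/\|\Theta_j\|$ satisfies
\[
 \Xi_j=-NZ\Xi_j+o(1)=-\Xi_jNZ+o(1)=NZ\Xi_jNZ+o(1).
\]
Since $Z$ is compact, $(\Xi_j)$ has a limit point $\Xi$ in norm, with $\|\Xi\|=1$
and $\Xi=-\Xi NZ$. The operators $L\Theta_jN_jL$ are bounded, so $L\Xi NL=0$. This
forces $\Xi N=0$ and $\Xi=0$, a contradiction.

Thus $\Theta=(I+NZ)^{-1}$ exists, and
\[
 \im M_{B+X}(\lambda+i0)=L\Theta(\im N)\Theta^*L,\qquad\im M_\infty=L(\im N)L .
\]
Both have the rank of $\im N$, because $L$ is injective with dense range.
\end{proof}

The hypothesis involves only second moments. It covers $Q^{1/2}ZQ^{1/2}$ for every
Hermitian array with centered independent entries of bounded variance. By the
polarization comparison \cite[Lemma~5.1]{Zhao}, it also covers $i$ times the
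centered alternating evaluation of any curvature array in that paper. In both
cases $Q$ is assumed to satisfy the tail condition.

\section{Why the ideal does not decide}

\begin{example}[One ideal, two scattering responses]
Let $q_n=1/[n(1+\log n)^2]$, let $Y=Q^{1/2}GQ^{1/2}$ with independent standard real
Gaussian entries $G$, and put
\[
 X=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad t_n=n^{-1/2}(1+\log n)^{-3/2}.
\]
By \cite[Lemma~4.4]{Zhao}, $X$ almost surely generates the same two-sided ideal as
$\operatorname{diag}(t_n)$. In particular $X\notin\Sc_p$ for every $p<2$. Still,
Theorem~\ref{thm:wigner} gives $B+X\sim B$ almost surely for every self-adjoint $B$.

The Gaussian operator $g\operatorname{diag}(t_n)$ almost surely generates the same
ideal, but its diagonal is not summable. By Theorem~\ref{thm:dichotomy}, with
positive probability it removes absolutely continuous spectrum from some $B$.
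\end{example}

\section*{Declaration of AI Use}
The arguments and the text of this paper were produced by an AI system.

\end{document}
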